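\documentclass[pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\meth}[1]{\medskip\noindent\textbf{\emph{#1}}\ }

\begin{document}

\title{Abrupt collapse of dynamically interdependent networks\\ beyond mean-field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Systems that rely on one another can lose their order all at once.
Dynamic dependency links, which scale a node's coupling in one layer by its local order in another, reproduce such collapses, but their theory rests on mean-field closures and numerical solution.
Here we prove from the exact network equations that the collapse is abrupt and has a positive threshold.
The result holds for any number of layers, for a class of dynamics that includes epidemics, magnets and oscillator populations, and for arbitrary randomly coupled graphs with a bounded degree moment of some order above one.
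We then consider $M$ scale-free layers in which a hub of degree $k$ has degree of order $k^\alpha$ in the other layers.
The transition is abrupt for degree exponents $\gamma>2+\min(\alpha,1/M)$ and continuous below this value, whereas mean-field theory places the boundary at $2+1/M$ for every $\alpha$.
Between the two boundaries mean-field theory wrongly predicts a vanishing threshold, and we determine the true one up to constant factors.
\end{abstract}

\maketitle

When the nodes of one network need the nodes of another in order to function, a small change can bring both down. This was first understood for percolation~\cite{buldyrev}. Building on adaptive oscillator models~\cite{zhang}, Danziger, Bonamassa, Boccaletti and Havlin carried the idea over to dynamical systems~\cite{danziger}. They derived a mean-field equation for the global order, found abrupt transitions and hysteresis, and argued that this behavior is universal.

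Later work has treated interdependent Ising networks by population dynamics and simulation~\cite{bonamassa}, and related higher-order interactions by mean-field and bifurcation theory~\cite{jhun,kuehn}. Bistability criteria are known for higher-order epidemics on a fixed network~\cite{cisneros}. A jump on a fixed network may, however, shrink to nothing as the network grows. The closest published proofs of a jump that survives this limit concern threshold contact processes on a single random graph, with equal degrees~\cite{chatterjee} or with degree moments of high order~\cite{nam}. Broad degree distributions are where mean-field theory is most in doubt, since it already misses the threshold of a single-layer epidemic~\cite{castellano}.

Here we analyze fully interdependent dynamics without any closure. We first prove that the order of a stationary state is either negligible or larger than a constant independent of the system size. This gap yields both the collapse and the hysteresis. We then locate the boundary between abrupt and continuous transitions in scale-free networks, and find a whole region in which the mean-field equation gives the wrong kind of transition. Proofs are in the Methods section.

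\section{Model}

We consider $N$ nodes and $M\ge2$ undirected layers with adjacency matrices $A^\sigma$ and degrees $k_i^\sigma\ge k_0\ge1$. Node $i$ has a state $x_i^\sigma\in[0,1]$ in each layer. Its local order is $\Theta_i^\sigma=S_i^\sigma/k_i^\sigma$, where $S_i^\sigma=\sum_jA^\sigma_{ij}x_j^\sigma$. With the dependency links of Ref.~\cite{danziger},
\begin{equation}\label{eq:model}
\dot x_i^\sigma=\Phi_\sigma(x_i^\sigma,p_i^\sigma),\qquad
p_i^\sigma=\lambda S_i^\sigma\prod_{\mu\ne\sigma}\Theta_i^\mu .
\end{equation}
We assume that $\Phi_\sigma$ is locally Lipschitz, is nondecreasing in $p$, and has the sign of $G_\sigma(p)-x$. The response $G_\sigma$ is continuous and nondecreasing, with $0<G_\sigma(p)\le\min(1,p)$ for $p>0$.

The choice $\Phi=-x+p(1-x)$ is exactly the interdependent susceptible-infected-susceptible (SIS) system of Ref.~\cite{danziger}. The choice $-x+\tanh p$ gives the node-level Ising equations. The choice $-x+p(1-x^2)$ describes phase-aligned Kuramoto populations with Lorentzian frequencies, one per node, in the Ott--Antonsen reduction~\cite{ott}. Layers may follow different dynamics, and unequal couplings can be absorbed in $\Phi_\sigma$.

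The global order is $Z_\sigma=\sum_ik_i^\sigma x_i^\sigma/L_\sigma$, with $L_\sigma=\sum_ik_i^\sigma$. Replacing each $\Theta_i^\sigma$ by $Z_\sigma$ gives the mean-field equation of Ref.~\cite{danziger},
\begin{equation}\label{eq:mf}
Z_\sigma=\sum_k\frac{kP_\sigma(k)}{\langle k\rangle_\sigma}\,
G_\sigma\Big(\lambda k\prod_\mu Z_\mu\Big).
\end{equation}
We use it only for comparison.

We call a state \emph{supported} at node $i$ if $x_i^\sigma\le G_\sigma(p_i^\sigma)$ for all $\sigma$. Stationary states are supported everywhere. Equation~\eqref{eq:model} is cooperative, so it preserves the ordering of states~\cite{smith}. Hence the trajectory from $x\equiv1$ decreases to a stationary state $\bar x(\lambda)$, which dominates every state supported at all nodes. Its order $\bar Z_\sigma(\lambda)$ is the backward branch. This branch is nondecreasing, and it is right-continuous because a limit of stationary states is stationary. Let
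\begin{equation}\label{eq:b}
b=\min_{p>0}\frac{p}{\prod_\sigma G_\sigma(p)},
\end{equation}
attained at $p_*$. For two SIS layers $b=4$. The uniform state $x_i^\sigma=G_\sigma(p_*)$ is supported when $\lambda\ge b/k_0$, so there $\bar Z_\sigma\ge G_\sigma(p_*)$ on every network.

We study two ensembles. In each, ``bounded'' means uniformly in $N$ for some fixed $\kappa>0$.

\emph{(A) Arbitrary layers, randomly coupled.} The layers are any simple graphs on $N$ vertices with $\langle (k^\sigma)^{1+\kappa}\rangle$ bounded. Their vertices are assigned to the nodes by independent uniform bijections. This includes lattices, clustered and modular graphs, and scale-free graphs with any $\gamma>2$.

\emph{(B) Random layers with correlated degrees.} The degrees $(k_i^1,\dots,k_i^M)$ are prescribed, and the half-edges of each layer are paired uniformly and independently. Loops and multiple links are kept. With $\hat k=\max_\sigma k^\sigma$, we require one of the following:
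\begin{align*}
&\text{(B1)}\quad\langle k^\sigma k^\mu\hat k^\kappa\rangle\ \text{is bounded for all }\sigma\ne\mu,\\
&\text{(B2)}\quad\langle\hat k^{1+1/M+\kappa}\rangle\ \text{is bounded}.
\end{align*}
We write w.h.p.\ for ``with probability tending to one as $N\to\infty$''.

\section{Abrupt collapse and hysteresis}

Our main result is that weak but extensive order cannot sustain itself.

\begin{theorem}\label{thm:gap}
Take ensemble (A) or (B) and fix $\lambda_+>0$, with $\lambda_+<k_0b$ if $M=2$. There is $\Delta>0$ such that for every $\varepsilon>0$ there is $\zeta>0$ for which the following holds w.h.p. Every state that is supported at all but $\zeta N$ nodes, for some $\lambda\le\lambda_+$, satisfies
\begin{equation}\label{eq:gap}
\max_\sigma Z_\sigma\le\varepsilon\qquad\text{or}\qquad\min_\sigma Z_\sigma\ge\Delta .
\end{equation}
\end{theorem}

We may take $\kappa\le1$ and $\varepsilon<\Delta\le\min_\sigma G_\sigma(p_*)$. Three consequences follow.

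First, the collapse is abrupt. Suppose that $M\ge3$ or $k_0\ge2$, so that $\lambda_+=b/k_0$ is allowed. A stationary state has $x_i^\sigma\le(\lambda k_i^\sigma)^\kappa$, and so $\bar Z_\sigma<\Delta$ for $\lambda$ below a constant $\lambda_->0$. By Eq.~\eqref{eq:gap} and right-continuity, w.h.p.\ there is $\lambda_c\in[\lambda_-,b/k_0]$ such that, in all layers at once,
\begin{equation}\label{eq:jump}
\bar Z_\sigma=o(1)\ \ (\lambda<\lambda_c),\qquad
\bar Z_\sigma\ge\Delta\ \ (\lambda\ge\lambda_c).
\end{equation}
In the remaining case $M=2$, $k_0=1$, every large-$N$ limit of the backward branch is still discontinuous at a positive onset. If the onset lies below $b$, Theorem~\ref{thm:gap} applies. Otherwise it equals $b$, where $\bar Z_\sigma\ge G_\sigma(p_*)$.

Second, small outbreaks cannot restore order at any $\lambda\le\lambda_+$, even if they are placed on the hubs. Hold any $\zeta N$ nodes at $x=1$ and start the others from zero. For small $\zeta$ the initial order is below $\varepsilon$. The trajectory is nondecreasing, so it is always supported away from the seeds. Being continuous, it cannot cross the gap, and $Z_\sigma\le\varepsilon$ forever. If the seeds are released, the trajectory stays below this one. Its upper envelope $\limsup_{t\to\infty}x(t)$ is supported everywhere, by comparison with the scalar equation at constant $p$, and so has order $o(1)$. Large outbreaks persist above $\lambda_c$, so the hysteresis survives the thermodynamic limit.

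Third, the jump does not require every node to be dependent. Decouple any $\zeta N$ nodes by replacing their product in Eq.~\eqref{eq:model} with $1$. Stationary states remain supported at the other nodes. For $M\ge3$ or $k_0\ge2$, the argument leading to Eq.~\eqref{eq:jump} then gives a jump of at least $\Delta-\varepsilon$.

\section{Scale-free networks}

To find where abruptness ends, we let the hubs of different layers overlap to a tunable extent. Draw independent weights with $\Pr(W_i^\sigma>w)=w^{1-\gamma}$ for $w\ge1$, where $\gamma>2$. For an integer $k_0$ and $0\le\alpha\le1$, set
\begin{equation}\label{eq:family}
k_i^\sigma=\Big\lfloor k_0\max\Big\{W_i^\sigma,\ \max_{\mu\ne\sigma}(W_i^\mu)^\alpha\Big\}\Big\rfloor .
\end{equation}
We add one half-edge if $L_\sigma$ is odd, and pair the half-edges as in (B). Every layer has degree exponent $\gamma$. The degrees of a node are independent for $\alpha=0$ and identical for $\alpha=1$.

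Write $a=\gamma-2$. For $a<1$ and small argument, the right side of Eq.~\eqref{eq:mf} is of order $(\lambda k_0\prod_\mu Z_\mu)^a$. Thus for $a<1/M$ and any $\alpha$, mean-field theory predicts a continuous transition at $\lambda=0$, with
\begin{equation}\label{eq:power}
c\,(\lambda k_0)^{a/(1-Ma)}\le\bar Z_\sigma\le C(\lambda k_0)^{a/(1-Ma)} .
\end{equation}
A similar regime appears in the mean-field theory of contagion on hypergraphs~\cite{jhun}. The exact equations behave differently.

\begin{theorem}\label{thm:sf}
For the networks \eqref{eq:family} there are constants $c,C>0$, independent of $k_0$, $\lambda$ and $N$, such that the following hold w.h.p., with $\lambda$ fixed in (b) and (c).

(a) If $a>\min(\alpha,1/M)$, Theorem~\ref{thm:gap} applies, so the collapse is abrupt and has a positive threshold.

(b) If $a<\min(\alpha,1/M)$, Eq.~\eqref{eq:power} holds for every $0<\lambda\le1/(2k_0)$. The threshold is zero and the onset is continuous.

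(c) If $\alpha<a<1/M$, let
\begin{equation}\label{eq:threshold}
\lambda_*=k_0^{-1-(1-Ma)/(a-\alpha)} .
\end{equation}
Then $\bar Z_\sigma=o(1)$ for $\lambda\le c\lambda_*$, and $\bar Z_\sigma$ is bounded away from zero for $\lambda\ge C\lambda_*$. Equation~\eqref{eq:power} holds for $C\lambda_*\le\lambda\le1/(2k_0)$.
\end{theorem}

The boundary between the two kinds of transition is therefore
\begin{equation}
\gamma_c=2+\min(\alpha,1/M).
\end{equation}
In regime (c) the mean-field power law is cut off by a jump that Eq.~\eqref{eq:mf} does not contain. For two independent layers this happens throughout $2<\gamma<5/2$. At $\gamma=7/3$, for example, the threshold is of order $k_0^{-2}$ and not zero.

The scale $\lambda_*$ has a simple interpretation. At weak coupling the order is carried by hubs of some weight $w$, which hold a fraction $w^{-a}$ of the links. Mean-field theory credits each hub with this fraction of local order in every layer. But a hub has only $k_0w^\alpha$ links in another layer, of which about $k_0w^{\alpha-a}$ lead to ordered nodes. Once this number falls below one, most hubs have no such link and are shut off, however large their own degree.

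\section{Connection with interdependent percolation}

Randomly coupled scale-free networks have a nonzero percolation threshold even for $\gamma\le3$~\cite{buldyrev}. Theorem~\ref{thm:gap} shows that dynamic interdependence shares this fragility for all $\gamma>2$, which Eq.~\eqref{eq:mf} conceals. For identical degrees the two problems differ. The percolation threshold of two layers then vanishes for $\gamma<3$~\cite{shere}, while the dynamical collapse stays abrupt down to $\gamma=5/2$.

The special role of $M=2$ also has a counterpart in percolation. In weak multiplex percolation a node needs one active neighbor in each layer, and the transition is continuous for two layers but discontinuous for three~\cite{baxter}. With two layers, a path that alternates between them can keep itself active. In Eq.~\eqref{eq:model} an isolated path of this kind needs $\lambda\ge k_0b$, and by then the whole network is ordered. The restriction on $\lambda_+$ cannot simply be dropped. Two randomly coupled perfect matchings form alternating cycles, each of which can be switched on or off separately at $\lambda=b$.

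\section{Conclusion}

We have shown that abrupt collapse and hysteresis are properties of the exact equations of dynamic interdependence, for a broad class of dynamics and for arbitrary randomly coupled sparse layers. On scale-free networks the nature of the transition depends on whether hubs are also well connected in the other layers, which the mean-field equation ignores.

Our results concern deterministic, order-preserving dynamics. They do not cover stochastic epidemics or networks with a single phase oscillator per node. The line $\gamma=\gamma_c$, the convergence of $\lambda_c$ as $N\to\infty$, and the duration of the plateau near $\lambda_c$ are left open.

\section*{Materials \& Methods}

Any $n$ given disjoint pairs occur with probability at most $(3/N)^n$ in a uniform bijection of $N$ points, and at most $(3/L)^n$ in a uniform pairing of $L$ half-edges. Indeed, the geometric means of the factors in $N!$ and $(L-1)!!$ exceed $N/3$ and $L/3$, and the largest $n$ factors have at least this mean.

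\meth{A counting lemma for random pairings.}
Earlier proofs of discontinuity use the sparseness of small vertex sets~\cite{chatterjee,nam}. We need a weighted substitute that tolerates hubs and arbitrarily small states. Its proof uses an expansion in the spirit of witness trees~\cite{moser} and a maximum-likelihood sum familiar from universal coding~\cite{shtarkov}.

Let $\pi$ be a random pairing of a set of $O(N)$ \emph{ports}, in which any $n$ given disjoint pairs occur with probability at most $(3/N)^n$. A \emph{rule} $r=(e;J)$ consists of a port $e$, its head, and a set $J$ of one or two other ports. It is called linear or quadratic accordingly, and has a nonrandom weight $w_r\ge0$. The \emph{load} $\ell_d$ of a port is one plus the total weight of the rules containing it in any position.

\begin{lemma}\label{lem:count}
Assume that (i) the linear rules have total weight at most $\delta_0N$, with $\delta_0=1/200$; and (ii) for each $\varepsilon'>0$, deleting rules of total weight at most $\varepsilon'N$ leaves all loads below a constant $C(\varepsilon')$. Then there is $\Delta_0>0$ such that for every $\varepsilon>0$ there is $\zeta>0$ for which the following holds w.h.p. Every function $u$ from ports to $[0,1]$ that obeys
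\begin{equation}\label{eq:rules}
u(\pi e)\le\sum_{r=(e;J)}w_r\prod_{d\in J}u(d)
\end{equation}
for all but $\zeta N$ heads $e$ has $\sum_du(d)\le\varepsilon N$ or $\sum_du(d)\ge\Delta_0N$.
\end{lemma}

\begin{proof}
By (ii), any $u$ with values in $[0,1]$ satisfies
\begin{equation}\label{eq:ui}
\sum_d\ell_du(d)\le3\varepsilon'N+C(\varepsilon')\sum_du(d).
\end{equation}
Choose $B\ge1$ such that the number of ports and the total weight are at most $BN$, and put $\rho=\delta_0^4/B^3$. By Eq.~\eqref{eq:ui} there is $\Delta_0>0$ such that $\sum u<\Delta_0N$ implies $\sum\ell u\le\rho N$. Fix an integer $n\ge1$ and a set $\mathcal E$ of at most $n$ ports. Consider all $u$ with $\sum\ell u\le\rho N$ that obey Eq.~\eqref{eq:rules} whenever $\pi e\notin\mathcal E$.

\emph{Expansion.} Write $(\sum u)^n$ as a sum of products $u(d_1)\cdots u(d_n)$ over \emph{roots} $d_1,\dots,d_n$. In each product, process the factors in order of creation. A factor $u(d)$ is \emph{closed}, and left alone, if $d$ lies in $\mathcal E$ or in a pair opened earlier. Otherwise we \emph{open} the pair $\{d,\pi d\}$ and replace $u(d)$ by the right side of Eq.~\eqref{eq:rules} for $e=\pi d$, which gives one new term per rule. The process ends because no pair is opened twice.

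A final term is described by a \emph{record} of $n+v$ entries: the $n$ roots, each of weight one, followed by the $v$ rules used. The record determines the $v$ disjoint opened pairs, so it occurs with probability at most $(3/N)^v$. If $q$ of its rules are quadratic, then $n+v+q$ factors were created and $n+q$ are closed.

\emph{Repeated ports.} List the ports of $\mathcal E$, then those of the entries in order. Every listed port lies in $\mathcal E$ or in an opened pair, so at most $n+2v$ distinct ports appear. Each of them appears at least once other than as a closed factor. We can therefore match the closed factors one-to-one with non-first appearances of the same ports. An entry has at most three ports, all distinct. Hence there is a set $T$ of $j=\lceil(n+q)/3\rceil$ entries, each $t\in T$ containing a port $c_t$ listed before that entry, such that the product of closed factors is at most $\prod_{t\in T}u(c_t)$. We fix this choice as a function of the record.

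Let $f(t)\le n+2v$ be the rank of $c_t$ in order of first appearance, and let $j_i$ count the $t$ with $f(t)=i$. By Eq.~\eqref{eq:ui}, the sum of $\ell u$ over the distinct listed ports is at most
\[
D_v=\min\{\rho N,\ 3\varepsilon'N+C(\varepsilon')(n+2v)\}.
\]
The weighted inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\prod_{t\in T}u(c_t)\le\frac{D_v^{\,j}P(f)}{\prod_{t\in T}\ell_{c_t}},\qquad
P(f)=\prod_i\Big(\frac{j_i}{j}\Big)^{j_i}.
\end{equation}
The right side no longer depends on $u$. The sum of $P(f)$ over maps $f$ with given $(j_i)$ is a multinomial probability, and so is at most one. Counting the vectors $(j_i)$ gives $\sum_fP(f)\le2^{j+n+2v}\le2^{2n+3v}$.

\emph{Summation.} Fix $v$, the positions of the quadratic rules, $T$ and $f$. Sum over the entries from last to first. For $t\in T$, the port $c_t$ is determined by $f(t)$ and the earlier entries, and the entries containing it have total weight at most $\ell_{c_t}$. This cancels the denominator in Eq.~\eqref{eq:amgm}. For $t\notin T$ the sum is at most $\delta_0N$ for a linear rule and $BN$ otherwise. At least $v-q-j$ linear rules lie outside $T$, and $n+q\le3j$. The expected contribution to $(N^{-1}\sum u)^n$ is thus at most
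\begin{multline*}
3^vP(f)(D_v/N)^jB^{n+q}\delta_0^{v-q-j}\\
\le(3\delta_0)^vP(f)\,(D_v/\rho N)^j .
\end{multline*}
There are $2^v$ choices of positions and at most $2^{n+v}$ of $T$. Since $96\delta_0<1/2$ and $j\ge n/3$,
\[
\E\sup_u\Big(\frac1N\sum_du(d)\Big)^n\le8^n\sum_{v\ge0}2^{-v}\Big(\frac{D_v}{\rho N}\Big)^{n/3}.
\]
Choose an integer $V\ge1$ with $2^{-V}\le\varepsilon/64$. Then choose $\varepsilon'$, and $n=\lceil\zeta'N\rceil$ with $\zeta'>0$, so small that $D_v/\rho N\le(\varepsilon/64)^3$ for $v\le Vn$. Splitting the sum at $Vn$ bounds the right side by $3(\varepsilon/8)^n$. By Markov's inequality, some such $u$ has $\sum u>\varepsilon N$ with probability at most $3\cdot8^{-n}$. For small $\zeta\le\zeta'$ there are at most $2^n$ sets $\mathcal E$ of size at most $\zeta N$, and a union bound completes the proof.
\end{proof}

\meth{Alternating chains in two layers.}
The next lemma limits the length of ordered paths that receive no help from the side.

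\begin{lemma}\label{lem:chain}
Let $M=2$ and $\lambda<k_0b$. Let $i_0,\dots,i_{n+1}$ be supported nodes, not necessarily distinct, and let $\sigma_1,\sigma_2,\dots$ alternate between the layers. Suppose that for $1\le t\le n$,
\[
S_{i_t}^{\sigma_t}\le x_{i_{t-1}}^{\sigma_t}+\eta,\qquad
S_{i_t}^{\sigma_{t+1}}\le x_{i_{t+1}}^{\sigma_{t+1}}+\eta,
\]
and $\max_\sigma x_{i_t}^\sigma>\eta$. Then, for small $\eta$, we have $n\le R(\eta)=O(\log\log(1/\eta))$.
\end{lemma}

\begin{proof}
Put $\beta=\lambda/k_0<b$ and $y_t=\beta S^1_{i_t}S^2_{i_t}$, so that $x_{i_t}^\sigma\le G_\sigma(y_t)\le y_t$. For $1\le t\le n$,
\[
\eta<y_t\le F(\max\{y_{t-1},y_{t+1}\}),
\]
where $F=\beta(G_1+\eta)(G_2+\eta)\le4\beta$. For $y\ge\eta$ we have $F(y)\le4\beta y^2$ and, by Eq.~\eqref{eq:b}, $F(y)\le(\beta/b+3\beta\eta)y$. The last coefficient is bounded away from one for small $\eta$. The maxima $Q_r=\max_{r\le t\le n+1-r}y_t$ satisfy $Q_1\le4\beta$ and $\eta<Q_{r+1}\le F(Q_r)$ as long as the range is nonempty. After a bounded number of steps $4\beta Q_r\le1/2$, and each further step at least squares this quantity. It must stay above $4\beta\eta$, which proves the claim.
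\end{proof}

\meth{Proof of Theorem~\ref{thm:gap}.}
Raising $\lambda$ preserves support, so we take $\lambda=\lambda_+$. At supported nodes $x_i^\sigma\le\min(1,p_i^\sigma)$. Set $s=\kappa/2$ under (A) or (B1), and $s=1$ under (B2). In each case we construct rules, independent of the state, and a function $u$ obeying Eq.~\eqref{eq:rules} except at certain \emph{exceptional} heads. These lie within a bounded distance of the unsupported nodes. By H\"older's inequality, $tN$ nodes carry $O(t^{\kappa/(1+\kappa)}N)$ half-edges. The exceptional heads thus form an arbitrarily small fraction of the ports when $\zeta$ is small.

\emph{Ensemble (A), $M\ge3$.} The ports are the vertices of all layers and the slots $(i,\sigma)$. The pairing joins $(i,\sigma)$ to the vertex $v$ representing $i$ in layer $\sigma$. Let $m_v=m_i^\sigma\ge\Theta_i^\sigma$ be the largest state among the neighbors of $v$. Define
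\[
u(i,\sigma)=\delta\,(m_i^\sigma)^s,\qquad u(v)=\prod_{\mu\ne\sigma}(m_i^\mu)^s .
\]
A vertex is exceptional if it has an unsupported neighbor. For any other vertex,
\[
u(\pi v)\le\delta\sum_{l\sim v}(\lambda k_l)^su(l).
\]
These linear rules have total weight $O(\delta\sum_lk_l^{1+s})=O(\delta N)$, so (i) holds for small $\delta$. For a slot, $u(\pi(i,\sigma))\le\delta^{-2}u(i,\mu)u(i,\nu)$, where $\mu,\nu$ are two fixed other layers. This is a quadratic rule. For (ii), delete the rules containing a vertex of degree above $K'$. Their total weight is $O(\sum_{k_l>K'}k_l^{1+s})=O(K'^{-\kappa/2}N)$.

\emph{Ensemble (A), $M=2$.} The ports are the $2N$ vertices, and $\pi$ joins the two vertices of each node. Put $u_0(v)=m_{\pi v}^s$, so that $x_v^s\le(\lambda S_v)^su_0(v)$ at supported nodes. We use a small $\eta$, a large $K$, and $\theta=\eta/[2K(1+\lambda)]$.

A vertex is exceptional if it is within distance two of an unsupported one in its layer. For any other $v$, let $l=l(v)$ be a neighbor with the largest state, so that $u_0(\pi v)=x_l^s$. We assign $v$ to the first class below that applies.

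\emph{Hub:} $\max(k_v,k_l)>K$. Then $x_l^s\le(\lambda k_l)^su_0(l)$.

\emph{Fork:} some $l'\notin\{v,l\}$ adjacent to $v$ or $l$ has $x_{l'}>\theta$. Multiplying by $(x_{l'}/\theta)^s>1$ gives
\[
x_l^s\le(\lambda^2Kk_{l'}/\theta)^s\,u_0(l)\,u_0(l').
\]
In the two remaining classes, $S_l\le x_v+\eta$ and $S_v\le x_l+\eta$.

\emph{Weak:} $x_v\le\eta$. Then $x_l^s\le(2\lambda\eta)^su_0(l)$.

\emph{Chain:} $x_v>\eta$. Then $x_l^s\le(2\lambda)^su_0(l)$.

We include these rules for all $v,l,l'$ that meet the adjacency and degree conditions, whatever the state. The hub, weak and chain rules have total weights
\begin{equation}\label{eq:totals}
O(K^{-\kappa/2}N),\qquad O(\eta^sN),\qquad O(N),
\end{equation}
with constants independent of $\eta$ and $K$.

The chain weight is not yet small. Call $\pi l(v)$ the successor of a chain head $v$. Let $h(v)$ be the number of consecutive chain heads met by following successors from $v$, with $h=0$ at all other ports. If $v_1,\dots,v_n$ are consecutive chain heads, Lemma~\ref{lem:chain} applies with the nodes of $v_2,\dots,v_n$ as its interior nodes. Hence $h\le H=R(\eta)+1$. Define
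\begin{equation}\label{eq:rescale}
u(d)=\delta^{h(\pi d)}u_0(d),\qquad0<\delta<1 .
\end{equation}
The bound for a chain head $e$ involves only ports $d$ with $h(\pi d)<h(e)$. So $u$ obeys Eq.~\eqref{eq:rules} once the chain weights are multiplied by $\delta$, the hub and weak weights by $\delta^{-H}$, and the fork weights by $\delta^{-2H}$. The linear weight is now
\[
O\big(\delta+\delta^{-H}\eta^s+\delta^{-H}K^{-\kappa/2}\big)N .
\]
For fixed $\delta$, the factor $\delta^{-H}$ is at most a power of $\log(1/\eta)$. Choosing $\delta$, then $\eta$, then $K$ therefore gives (i). A given $l'$ is the last port of at most $2Kk_{l'}$ fork rules, so (ii) follows as for $M\ge3$.

\emph{Ensemble (B).} The ports are the half-edges, and $L_\sigma\ge N$. Let $\xi_d$ be the state at the far end of $d$, in the layer of $d$, and put $u_0(d)=\xi_d^s$. A head is exceptional if its node is unsupported or has an unsupported neighbor. For any other head $e$, at node $i$ in layer $\sigma$, we must bound $u_0(\pi e)=x^s$, where $x=x_i^\sigma$. Define
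\[
\Psi_\nu=(k_i^\nu)^{-s}\sum_{d\ne e}u_0(d),
\]
summed over the half-edges of $i$ in layer $\nu$. Fix a layer $\mu\ne\sigma$. Subadditivity of the $s$th power gives $(\Theta_i^\mu)^s\le\Psi_\mu$.

Call $e$ a hub head if $\hat k_i>K$. Under (B1) we then use $x^s\le(\lambda k_i^\sigma)^s\Psi_\mu$. Under (B2) we separate the term $\xi_e$ from $S_i^\sigma$:
\begin{align*}
x&\le\lambda\Psi_\mu+\min\Big\{1,\lambda k_i^\sigma\prod_\nu\Psi_\nu\Big\}\\
&\le\lambda\Psi_\mu+(\lambda k_i^\sigma)^{1/M}\sum_\nu\Psi_\nu ,
\end{align*}
using $\min(1,y)\le y^{1/M}$. These linear rules have weight $O(\sum_{\sigma\ne\mu}(k_i^\sigma)^{1+s}k_i^\mu)$ per node under (B1), and $O(\hat k_i^{1+1/M})$ under (B2). In either case their total is $O(K^{-\kappa/2}N)$.

If $M\ge3$, every other head obeys the quadratic bound $x^s\le(\lambda K)^s\Psi_\mu\Psi_\nu$, with $\sigma,\mu,\nu$ distinct. We take $u=u_0$, and (i) holds for large $K$.

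If $M=2$, let $d$ be a half-edge of $i$ in layer $\mu$ with the largest $\xi_d$. A non-hub head is a fork if some half-edge $d'\notin\{e,d\}$ of $i$ has $\xi_{d'}>\theta$. Then $x^s\le(\lambda K/\theta)^su_0(d)u_0(d')$. Otherwise
\[
S_i^\sigma\le\xi_e+K\theta,\qquad S_i^\mu\le\xi_d+K\theta .
\]
The head is weak if $\xi_e\le\eta$, in which case $x^s\le(2\lambda\eta)^s\Psi_\mu$. If $\xi_e>\eta$ it is a chain head, with successor $\pi d$. Define $h$ as before. If $e_1,\dots,e_n$ are consecutive chain heads, Lemma~\ref{lem:chain} applies with the nodes of $e_1,\dots,e_{n-1}$ as its interior nodes, so again $h\le H$.

For a chain head there are two possibilities. If $\xi_d\ge K\theta$, then $x^s\le(4\lambda/k_i^\mu)^su_0(d)$. If $\xi_d<K\theta$, we use $x^s\le(2\lambda)^s\Psi_\mu$. In this case $x_i^\mu\le2\lambda K\theta\le\eta$, so $h(\pi d')=0$ for every half-edge $d'$ of $i$ in layer $\mu$. Either way, $x^s$ is bounded by those terms of $(4\lambda)^s\Psi_\mu$ whose ports $d'$ have $h(\pi d')<h(e)$.

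The sum $\sum_ik_i^\sigma(k_i^\mu)^{1-s}$ is $O(N)$ under both (B1) and (B2). Hence Eq.~\eqref{eq:totals} holds, and the rescaling \eqref{eq:rescale} gives (i). For every $M$, (ii) follows by deleting the rules at nodes with $\hat k_i>K'$, since for $K'>K$ these are hub rules of total weight $O(K'^{-\kappa/2}N)$.

\emph{From ports to global order.} In (B), $\sum u$ lies between constant multiples of $\sum_\sigma L_\sigma Z_\sigma$ and $\sum_\sigma L_\sigma Z_\sigma^s$. In (A) it is comparable to $\sum_vm_v^s$. In each layer, $m_v\le S_v\le k_vm_v$ and $\sum_vS_v=L_\sigma Z_\sigma$, so
\begin{gather*}
\sum_vm_v^s\le N(L_\sigma Z_\sigma/N)^s,\\
L_\sigma Z_\sigma\le K'\sum_vm_v^s+\sum_{k_v>K'}k_v .
\end{gather*}
Thus $N^{-1}\sum u$ is small if and only if $\max_\sigma Z_\sigma$ is small, uniformly in $N$. Finally, for $\mu\ne\sigma$, the bound $x_i^\sigma\le\lambda k_i^\sigma S_i^\mu$ at supported nodes gives
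\[
L_\sigma Z_\sigma\le\lambda K'^2L_\mu Z_\mu+\sum_{k_i^\sigma>K'}k_i^\sigma+K'\zeta N .
\]
So for small $\Delta$ and $\zeta$, the inequality $\min_\mu Z_\mu<\Delta$ forces $\sum u<\Delta_0N$. Lemma~\ref{lem:count} then gives $\max_\sigma Z_\sigma\le\varepsilon$. \qed

\meth{Scale-free networks: moments and upper bounds.}
We now prove Theorem~\ref{thm:sf}. Fix $\sigma$ and write $W=W^\sigma$ and $U=\max_{\mu\ne\sigma}W^\mu$. These are independent and have finite moments of every order below $1+a$. For $\mu\ne\sigma$,
\begin{equation}\label{eq:deg}
k^\sigma\le k_0WU^\alpha,\qquad k^\mu\le k_0W^\alpha U .
\end{equation}
By the law of large numbers, (B1) holds w.h.p.\ if $a>\alpha$, and (B2) holds w.h.p.\ if $a>1/M$. This proves part (a). From now on $a<1/M$, and constants may change from line to line.

For a half-edge $e$ of node $i$ in layer $\sigma$, set $y_e^{(0)}=1$ and
\[
y_e^{(t+1)}=\min\Big\{1,\lambda\Big(1+\sum_{d\ne e}y^{(t)}_{\pi d}\Big)
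\prod_{\mu\ne\sigma}\frac{\sum_{d'}y^{(t)}_{\pi d'}}{k_i^\mu}\Big\}.
\]
Here $d$ and $d'$ run over the half-edges of $i$ in layers $\sigma$ and $\mu$. Induction gives $\bar x_i^\sigma\le y_e^{(t)}$ on every graph.

The value $y_e^{(t)}$ depends only on a neighborhood of depth $t$. As the mean degrees are finite, exploring from two uniformly chosen half-edges to this depth reveals a number of links that is bounded in probability. Each link reaches a new node w.h.p., with degrees biased by the degree in that link's layer. This is the usual local limit of the configuration model~\cite{hofstad}. So the average of $y_e^{(t)}$ over a layer converges in probability to $\E Y_t$, where $Y_t$ obeys the same recursion with independent inputs. By symmetry its law is the same in all layers. Consequently $\bar Z_\sigma\le\E Y_t+o(1)$ for each fixed $t$.

Let $\E^*$ denote the average over degrees biased by $k^\sigma$, and note that $\E k^\sigma\ge k_0$. Direct integration gives
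\begin{equation}\label{eq:tail}
\E[W\min(1,\tau W^q)]\le C\tau^{a/q}\qquad(q>a,\ \tau>0).
\end{equation}
The means $\E Y_t$ decrease to a limit $z$. Apply Jensen's inequality, the bound $k^\sigma\le k_0\max_\mu W^\mu$, and Eq.~\eqref{eq:tail} with $q=1$:
\[
z\le\lambda z+\E^*\min(1,\lambda k^\sigma z^M)\le\lambda z+C(\lambda k_0z^M)^a .
\]
For $\lambda\le1/2$ this is the upper bound in Eq.~\eqref{eq:power}.

Now let $\alpha<a$. We follow the fractional moment $z_t=\E Y_t^s\ge\E Y_t$, where
\[
s=\frac{a-\alpha}{(a-\alpha)+(1-Ma)}\in(0,1).
\]
This choice gives $\lambda_*=k_0^{-1/s}$ and
\[
q:=s+\alpha(1-s)=a[1+(M-1)s]>a .
\]
Condition on the degrees and take the $s$th power of the recursion. The factor for layer $\sigma$ has mean at most $1+(k^\sigma z_t)^s$. For one layer $\mu\ne\sigma$, subadditivity bounds the mean by $(k^\mu)^{1-s}z_t$. For each remaining layer, Jensen's inequality bounds it by $z_t^s$. The factors are independent, so
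\begin{multline*}
z_{t+1}\le\lambda^s\,\E^*[(k^\mu)^{1-s}]\,z_t\\
+\E^*\min\big\{1,\lambda^s(k^\sigma)^s(k^\mu)^{1-s}z_t^{q/a}\big\}.
\end{multline*}
By Eq.~\eqref{eq:deg}, $\E^*k^\mu\le Ck_0$ and $(k^\sigma)^s(k^\mu)^{1-s}\le k_0W^qU$. The biasing factor is at most $WU^\alpha$. Apply Eq.~\eqref{eq:tail} at fixed $U$ and use $\E U^{\alpha+a/q}<\infty$ to obtain
\[
z_{t+1}\le C\big[\lambda^sk_0+(\lambda^sk_0)^{a/q}\big]z_t .
\]
Thus $z_t\to0$ when $\lambda\le c\lambda_*$, which is the first claim of part (c).

\meth{Scale-free networks: a self-sustaining core of hubs.}
For the lower bounds we construct a supported state by a pruning argument of the kind used for $k$-cores~\cite{luczak}. Fix $w\ge2$ and let $n=\lfloor2^{-M}w^{-1-a}N\rfloor$. W.h.p.\ we can choose disjoint sets $H_1,\dots,H_M$ of $n$ nodes each, where the nodes of $H_\sigma$ have $W^\sigma\in[w,2w]$ and all other weights below $2$.

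Their degrees in layer $\mu$ lie in $[K_{\sigma\mu},4K_{\sigma\mu}]$, where $K_{\sigma\sigma}=\lfloor k_0w\rfloor$ and $K_{\sigma\mu}=\lfloor k_0w^\alpha\rfloor$ for $\mu\ne\sigma$. Mark $K_{\sigma\mu}$ of these half-edges, and count only links joining marked half-edges of distinct nodes. The number of layer-$\mu$ links from a node of $H_\sigma$ to $H_\mu$ is asymptotically binomial, with mean
\[
D_{\sigma\mu}=nK_{\sigma\mu}K_{\mu\mu}/L_\mu\ge c\,k_0w^{\alpha-a}.
\]
These counts are asymptotically independent for any two nodes.

Suppose that every $D_{\sigma\mu}$ exceeds a large constant $D_0$. By Chebyshev's inequality and this independence, w.h.p.\ at most $5M^2n/D_0$ nodes have a count below half its mean. Remove them. Then repeatedly remove any node of some $H_\sigma$ that has fewer than $D_{\sigma\mu}/4$ layer-$\mu$ links to the rest of some $H_\mu$.

Assume that the number removed reaches $r=\lfloor n/(144M^2)\rfloor$. For large $D_0$, at least half of these nodes were removed in the second stage. Each of those had lost at least $D_{\sigma\mu}/4$ links, for some $\mu$, to nodes removed before it. So for some pair $(\sigma,\mu)$, the $r$ nodes span $j=\lceil rD_{\sigma\mu}/(8M^2)\rceil$ links of this type. For a given set of $r$ nodes this has probability at most
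\[
\frac1{j!}\Big(\frac{3r^2K_{\sigma\mu}K_{\mu\mu}}{L_\mu}\Big)^j
\le\Big(\frac{9r^2D_{\sigma\mu}}{nj}\Big)^j\le2^{-j}.
\]
There are at most $(3Mn/r)^r$ such sets. For large $D_0$, a union bound shows that w.h.p.\ the pruning stops before $r$ removals.

Set $x_i^\sigma=g:=\min_\nu G_\nu(1)$ on the survivors of $H_\sigma$, and $x_i^\sigma=0$ elsewhere. Every survivor has, in every layer,
\[
\Theta_i^\mu\ge gD_{\sigma\mu}/(16K_{\sigma\mu})\ge c\,w^{-a}.
\]
Its drive therefore obeys $p_i^\sigma\ge c\lambda k_0w^{1-Ma}$. For $\lambda k_0\le1$ choose
\[
w=(C/\lambda k_0)^{1/(1-Ma)},
\]
with $C$ so large that $w\ge2$ and $p_i^\sigma\ge1$. The state is then supported everywhere, and $\bar Z_\sigma\ge c\,w^{-a}$. This is the lower bound in Eq.~\eqref{eq:power}.

It remains to check that $c\,k_0w^{\alpha-a}\ge D_0$. If $a<\alpha$, this holds for all $\lambda\le1/k_0$ after enlarging $C$, which proves part (b). If $a>\alpha$, it holds once $\lambda\ge C'\lambda_*$ for a suitable constant $C'$. Enlarging $C'$ by the factor $b\ge1$ and using the uniform state at $\lambda\ge b/k_0$ covers the values of $k_0$ for which $C'\lambda_*>1/k_0$. Since $\bar Z_\sigma$ is nondecreasing in $\lambda$, part (c) follows. \qed

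\end{document}
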